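\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mp}{\mathcal{M}^+}
\newcommand{\Mm}{\mathcal{M}^-}
\newcommand{\Sub}{\underline{S}}
\newcommand{\Sup}{\overline{S}}

\journal{~}

\begin{document}

\begin{frontmatter}

\title{Necessary and Sufficient Conditions for Pointwise Boundary Differentiability for Fully Nonlinear Elliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the boundary points at which all viscosity solutions in the Pucci class are differentiable. In any regular domain, and for data with any prescribed modulus of continuity, the question is decided by one solution of Pucci's maximal equation. Under an exterior flatness condition it is decided by a Wiener type series. In particular, under the exterior $C^{1,\mathrm{Dini}}$ condition, differentiability holds if and only if the interior $C^1$ condition holds or the series diverges. In a Lipschitz domain no interior condition is needed.
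\end{abstract}

\end{frontmatter}

\section{Introduction}\label{S1}

Let $\Omega\subset\R^n$ ($n\ge2$) be a bounded domain with $0\in\partial\Omega$. This paper asks when the viscosity solutions of
\begin{equation}\label{eq}
\left\{\begin{aligned}
&u\in S^*(\lambda,\Lambda,f)&&\text{in }\Omega;\\
&u=g&&\text{on }\partial\Omega
\end{aligned}\right.
\end{equation}
are differentiable at $0$. Here $S^*(\lambda,\Lambda,f)$ is the Pucci class. The definitions are collected in Section~\ref{S2}.

For linear equations, boundary differentiability was proved by Li and Wang \cite{LW1,LW2} in convex domains and by Li and Zhang \cite{LiZ} in $\gamma$-convex domains. Pointwise conditions were found by Huang, Li and Wang \cite{HLW} and by Huang, Li and Zhang \cite{HLZ}. For fully nonlinear equations, Ma and Wang \cite{MW} treated Dini boundaries. The closest work to ours is that of Wu, Lian and Zhang \cite{WLZ}, who proved that solutions of \eqref{eq} are differentiable at $0$ in each of the following cases.
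\begin{itemize}
\item[(A)] $\Omega$ satisfies the exterior $C^1$ condition at $0$, the set $\R^n_+\setminus\Omega$ contains a truncated open cone with vertex $0$, $f\in L^n$, and $g$ is differentiable at $0$.
\item[(B)] $\Omega$ satisfies the exterior $C^{1,\mathrm{Dini}}$ condition and the interior $C^1$ condition at $0$, and $f,g$ are Dini data at $0$.
\end{itemize}

An exterior Dini condition alone gives a Lipschitz bound at $0$ \cite{Saf,LZ}, even in its weaker Reifenberg form \cite{LXZ}. Torres-Latorre \cite{TL} obtained growth estimates without the Dini condition. Differentiability needs more: a harmonic counterexample is built in \cite{HLZ}, for $n\ge4$, by removing a sequence of thin cones from a half cube. So the interior hypotheses in (A) and (B) cannot simply be deleted. They are far from necessary, however, and as far as we know no necessary and sufficient condition has been given. We prove two.

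Fix a modulus $\omega$. We call $u$ an \emph{$\omega$-solution} if it solves \eqref{eq} near $0$ and, for some $l\in\R^n$,
\[
\|f\|_{L^n(\Omega\cap B_r)}=O(\omega(r)),\qquad g(x)=g(0)+l\cdot x+O\big(|x|\omega(|x|)\big).
\]
A domain is \emph{regular} if each boundary point has a barrier, so that the Dirichlet problem can be solved. In that case, let $U_\omega$ be the solution of
\begin{equation}\label{test}
\left\{\begin{aligned}
&\Mp(D^2U_\omega)=0&&\text{in }\Omega\cap B_1;\\
&U_\omega=|x|\omega(|x|)&&\text{on }\partial(\Omega\cap B_1).
\end{aligned}\right.
\end{equation}
The first criterion assumes nothing about the shape of $\Omega$.

\begin{theorem}\label{T1}
Let $\Omega$ be regular and let $\omega$ be a modulus.
\begin{itemize}
\item[(a)] If $\omega$ is Dini, then all $\omega$-solutions are differentiable at $0$ if and only if $U_\omega$ is differentiable at $0$.
\item[(b)] If $\omega$ is not Dini, then all $\omega$-solutions are differentiable at $0$ if and only if $U_\omega=o(|x|)$.
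\end{itemize}
Whenever $U_\omega=o(|x|)$, every $\omega$-solution satisfies $u(x)=g(0)+l\cdot x+o(|x|)$.
\end{theorem}

The second criterion is geometric. Put $r_k=4^{-k}$ and $\omega_k=\omega(r_k)$. We measure the part of the half ball $B_r^+$ that is missing from $\Omega$ by the capacity
\begin{equation}\label{cap}
\gamma(r,e_n)=\inf_v\ \inf_{B_r^+}\frac{v}{x_n}.
\end{equation}
The first infimum is over the \emph{admissible} functions, that is, the $v\in C(\overline{B_{2r}^+})$ with
\[
v\ge0\ \text{ and }\ \Mm(D^2v)\le0\ \text{ in }B_{2r}^+,\qquad v\ge x_n\ \text{ on }B_r^+\setminus\Omega .
\]
Since $x_n$ is admissible, $0\le\gamma\le1$. For any other unit vector $\nu$, define $\gamma(r,\nu)$ by rotation.

\begin{theorem}\label{T2}
Let $\omega$ be a modulus. Suppose that there are a constant $K$ and unit vectors $\nu_k$ such that, for all large $k$,
\begin{equation}\label{ext}
\nu_k\cdot x\ge-Kr_k\omega_k\ \text{ in }\Omega\cap B_{r_k},\qquad |\nu_{k+1}-\nu_k|\le K\omega_k .
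\end{equation}
Put $\gamma_k=\gamma(r_k,\nu_k)$ and consider the conditions
\begin{itemize}
\item[(i)] $\omega$ is Dini and $\Omega$ satisfies the interior $C^1$ condition at $0$;
\item[(ii)] $\displaystyle\sum_k\gamma_k=\infty$ \ and \ $\displaystyle\lim_{k\to\infty}\ \sup_{m\ge k}\ \frac{\omega_k+\dots+\omega_m}{1+\gamma_k+\dots+\gamma_m}=0$.
\end{itemize}
If (i) or (ii) holds, then all $\omega$-solutions are differentiable at $0$. In case (ii), $u(x)=g(0)+l\cdot x+o(|x|)$.

Conversely, if $\Omega$ is regular and all $\omega$-solutions are differentiable at $0$, then (i) or (ii) holds.
\end{theorem}

\begin{remark}
With $\nu_k\equiv e_n$, \eqref{ext} is the exterior $C^1$ condition with modulus $\omega$, and then case (i) is (B). The cone in (A) gives $\inf_k\gamma_k>0$ by \eqref{meas} below, so that (ii) holds for every $\omega$. Varying normals are allowed, as in the exterior Reifenberg condition of \cite{LXZ}.
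\end{remark}

\begin{remark}
When a criterion fails, the proofs give a non-differentiable solution of $\Mp(D^2u)=0$. It is $C^2$ in the interior, so it also solves a linear equation with measurable coefficients. The criteria are therefore exact for the family of all linear equations with ellipticity constants $\lambda,\Lambda$ as well.
\end{remark}

\begin{remark}
Regularity cannot be dropped from the converse in Theorem~\ref{T2}. Take $\lambda=\Lambda$ and $\Omega=B_2^+\setminus\{r_ke_n:k\ge1\}$. The punctures are polar, so $\gamma_k=0$, and the interior $C^1$ condition fails. But the punctures are also removable, so all solutions with Dini data are differentiable at $0$.

We do not obtain a series test without \eqref{ext}. There Theorem~\ref{T1} is our only criterion, and Example~\ref{E2} shows that the answer can depend on exact constants in the shape of the boundary.
\end{remark}

The next two corollaries are the sharp forms of (B) and (A).

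\begin{corollary}\label{C1}
Let $\Omega$ be regular and satisfy the exterior $C^{1,\mathrm{Dini}}$ condition at $0$, or more generally \eqref{ext} with a Dini modulus. Then all solutions with Dini data are differentiable at $0$ if and only if the interior $C^1$ condition holds at $0$ or $\sum_k\gamma_k=\infty$.
\end{corollary}

\begin{corollary}\label{C2}
For a regular domain the following are equivalent:
\begin{itemize}
\item[(a)] all solutions with $f\in L^n$ and $g$ differentiable at $0$ are differentiable at $0$;
\item[(b)] the solution of \eqref{test} with boundary values $|x|$ is $O(|x|)$.
\end{itemize}
Under the exterior $C^1$ condition at $0$, both are equivalent to
\begin{itemize}
\item[(c)] $\liminf_{k\to\infty}\gamma(r_k,e_n)>0$.
\end{itemize}
\end{corollary}

For the usual classes of domains, the interior condition in (B) turns out to be superfluous.

\begin{corollary}\label{C3}
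Suppose that $|B_r(x)\setminus\Omega|\ge\kappa r^n$ for some $\kappa>0$, all $x\in\partial\Omega$ and all small $r$, as is the case in a Lipschitz domain. If $\Omega$ satisfies the exterior $C^{1,\mathrm{Dini}}$ condition at $0$, or \eqref{ext} with a Dini modulus, then all solutions with Dini data are differentiable at $0$.
\end{corollary}

We now describe the ideas. For Theorem~\ref{T1}, we subtract a convex radial function from $U_\omega$ and obtain a strict supersolution. It absorbs both $f$ and $g$, so $U_\omega$ dominates every $\omega$-solution, up to an affine function and a constant factor. This is in the spirit of the strong barriers of Ancona \cite{An} and of Aikawa's work \cite{Ai} on H\"older data. If $U_\omega$ is differentiable and is not $o(|x|)$, the boundary must be flat at $0$. We then use $U_\omega$ in place of the linear function in the scale-by-scale iteration of \cite{LZ,WLZ}.

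In Theorem~\ref{T2}, passing from one scale to the next multiplies the slope of a solution by at most $1-\gamma_k$, up to errors of size $\omega_k$. The main point is the converse: the loss of slope for a suitable solution is no larger than a constant times these quantities. The classical method is to add the capacitary potentials of the different scales. This is not available, because a sum of supersolutions of $\Mm$ need not be a supersolution. We replace it by a Harnack inequality with constant close to one for a subsolution lying below a supersolution (Lemma~\ref{Lpair}).

For the Laplacian in a subdomain of a half space, $\sum\gamma_k$ plays the role of the series in Lelong-Ferrand's test for minimal thinness \cite{LF}, which is the model for \eqref{cap}. Related results on normal derivatives of harmonic functions in Lipschitz domains are due to Burdzy, Carroll and Gardiner (see \cite{Ca}). Wiener tests for boundary \emph{continuity} in nondivergence form were given by Bauman \cite{Ba} and by Lee and Lee \cite{LL}. Unlike the classical Wiener test, our criterion depends on $\Lambda/\lambda$. In Example~\ref{E1} we remove balls of relative radii $\rho_k$ from a half ball, and differentiability holds exactly when $\sum_k\rho_k^{(n-1)\Lambda/\lambda-1}=\infty$.

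Section~\ref{S2} contains definitions and basic lemmas. Theorems~\ref{T1} and~\ref{T2} are proved in Sections~\ref{S3} and~\ref{S4}. The corollaries and examples are treated in Section~\ref{S5}.

\section{Preliminaries}\label{S2}

\subsection{Notations and notions}

We write $B_r=B(0,r)$, $B_r^+=B_r\cap\{x_n>0\}$, $T_r=B_r\cap\{x_n=0\}$, $\Omega_r=\Omega\cap B_r$ and $(\partial\Omega)_r=\partial\Omega\cap B_r$. The whole boundary of $\Omega_r$ is $\partial\Omega_r$. The symbols $o(|x|)$ and $O(|x|)$ refer to $x\to0$ in $\overline\Omega$. A function $u$ is differentiable at $0$ if $u(x)=u(0)+\xi\cdot x+o(|x|)$ for some $\xi\in\R^n$. Constants that depend only on $n,\lambda,\Lambda$ are called universal, and $C,c$ denote positive universal constants.

Pucci's operators $\Mp(A)$ and $\Mm(A)$ are the supremum and the infimum of $\operatorname{tr}(aA)$ over symmetric matrices $\lambda I\le a\le\Lambda I$. We abbreviate $\mathcal M^\pm(D^2u)$ to $\mathcal M^\pm u$. The class $S^*(\lambda,\Lambda,f)$ consists of the continuous functions with $\Mp u\ge-|f|$ and $\Mm u\le|f|$ in the $L^n$-viscosity sense \cite{CC,CCKS}. We write $w\in\Sub$ if $\Mp w\ge0$, and $w\in\Sup$ if $\Mm w\le0$. Two standard facts will be used freely.
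\begin{itemize}
\item If $w\in\Sub$, $P\in C^2$ and $\Mp P\le0$, then $w-P\in\Sub$. Hence $w\le P$ in a bounded open set if this holds on its boundary.
\item Let $D,B$ be open. If $w\in\Sub$ in $D\cap B$ and $w$ is continuous up to $\partial D\cap B$ and nonpositive there, then $w^+$, extended by zero, belongs to $\Sub$ in $B$.
\end{itemize}

\begin{definition}\label{Dmod}
A \emph{modulus} is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ such that $\omega(0+)=0$ and $\omega(r)/r$ is nonincreasing. It is \emph{Dini} if $\int_0^1\omega(r)\,dr/r<\infty$, or equivalently $\sum_k\omega_k<\infty$.
\end{definition}

A modulus is continuous, and $\omega_k\le4\omega_{k+1}$. The condition on $\omega(r)/r$ is only a normalization. Indeed, a bounded nondecreasing $\sigma\ge0$ with $\sigma(0+)=0$ lies below the modulus $r+\int_1^\infty\sigma(tr)t^{-2}\,dt$, which is Dini if $\sigma$ is.

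\begin{definition}
A function $u\in C(\overline{\Omega_\rho})$, $0<\rho\le1$, is an \emph{$\omega$-solution} if $u\in S^*(\lambda,\Lambda,f)$ in $\Omega_\rho$, $u=g$ on $(\partial\Omega)_\rho$, and for some $L>0$ and $l\in\R^n$,
\[
\|f\|_{L^n(\Omega_r)}\le L\omega(r)\quad(r\le\rho),\qquad |g(x)-g(0)-l\cdot x|\le L|x|\omega(|x|).
\]
It is \emph{normalized} if $g(0)=0$, $l=0$ and $L=1$. We speak of \emph{Dini data} if $\omega$ can be taken Dini.
\end{definition}

Subtracting an affine function and dividing by $L$ normalizes any $\omega$-solution. If $u$ is normalized, so is $-u$. Every solution with $f\in L^n$ and $g$ differentiable at $0$ is an $\omega$-solution for some modulus.

\begin{definition}
The domain $\Omega$ is \emph{regular} if each $x_0\in\partial\Omega$ has a barrier: a continuous function $b$ on a neighborhood of $x_0$ in $\overline\Omega$ with $\Mp b\le0$ in $\Omega$, $b(x_0)=0$, and $b>0$ elsewhere.
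\end{definition}

An exterior cone at every boundary point suffices \cite{Mi}. In a regular domain, Perron's method solves $\Mp u=0$ in $\Omega_r$ with any continuous boundary values. The solution is continuous on $\overline{\Omega_r}$, and it is $C^2$ inside by the Evans--Krylov theorem \cite[Chapter 6]{CC}.

\begin{definition}
$\Omega$ satisfies the \emph{exterior $C^1$ condition} at $0$ if, after a rotation, $x_n\ge-|x|\omega(|x|)$ in $\Omega$ near $0$ for some modulus $\omega$. If $\omega$ is Dini, this is the \emph{exterior $C^{1,\mathrm{Dini}}$ condition}.

$\Omega$ satisfies the \emph{interior $C^1$ condition} at $0$, with normal $\nu$, if for every $\theta>0$ there is $r>0$ such that $\{\nu\cdot x>\theta|x|\}\cap B_r\subset\Omega$.
\end{definition}

These conditions are equivalent to the ones in \cite{WLZ}.

\subsection{Basic lemmas}

The first lemma is the usual exterior ball estimate.

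\begin{lemma}\label{Llip}
Let $\delta,M\ge0$, and let $D\subset B_r$ be open with $x_n\ge-\delta r$ in $D$. Suppose that $w\in C(\overline D)$, $w\in\Sub$ and $w\le Mr$ in $D$, and $w\le0$ on $\partial D\cap B_r$. Then
\[
w\le CM(x_n+\delta r)\quad\text{in }D\cap B_{r/2}.
\]
\end{lemma}

\begin{proof}
Fix $x\in D\cap B_{r/2}$ and put $d=x_n+\delta r$. We may assume $d<r/8$. Let $p=x-(d+r/8)e_n$, $q=n\Lambda/\lambda$ and
\[
b(y)=2Mr\big(1-(8|y-p|/r)^{-q}\big).
\]
Then $\Mp b\le0$ away from $p$, $b\ge0$ on $\overline D$, and $b\ge Mr$ on $\partial B(p,r/4)$. Also $\overline{B(p,r/4)}\subset B_r$. Hence $w\le b$ in $D\cap B(p,r/4)$, and $w(x)\le b(x)\le16qMd$.
\end{proof}

The next lemma removes the data at a given scale.

\begin{lemma}\label{Ldata}
Let $u$ be a normalized $\omega$-solution in $\Omega_\rho$ and let $r<\rho$. There is $z\in C(\overline{B_r})$, with $z\in\Sub$ in $B_r$ and $z=0$ outside $\Omega$, such that
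\[
0\le z\le u^+\le z+Cr\omega(r)\quad\text{in }\overline\Omega\cap\overline{B_r}.
\]
\end{lemma}

\begin{proof}
Extend $f$ by zero. By \cite[Corollary 3.10]{CCKS} there is $\phi\in W^{2,n}_{\rm loc}(B_r)\cap C(\overline{B_r})$ with $\Mp\phi=-|f|$ in $B_r$ and $\phi=0$ on $\partial B_r$. The Alexandrov--Bakel'man--Pucci estimate gives $0\le\phi\le Cr\omega(r)$. The function $u-\phi-r\omega(r)$ belongs to $\Sub$ in $\Omega_r$ and is nonpositive on $\partial\Omega\cap\overline{B_r}$. Let $z$ be its positive part, extended by zero.
\end{proof}

We shall use Sirakov's boundary versions of the weak Harnack inequality and of the local maximum principle.

\begin{lemma}[{\cite[Theorems 1.2 and 1.3]{Si}}]\label{Lsir}
There is a universal $p_0>0$ with the following properties. If $V\ge0$ and $V\in\Sup$ in $B_{2r}^+$, then
\[
\Big(r^{-n}\int_{B^+_{3r/2}}(V/x_n)^{p_0}\Big)^{1/p_0}\le C\inf_{B_r^+}\frac{V}{x_n}.
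\]
If $z\ge0$, $z\in\Sub$ in $B_{2r}^+$, and $z$ vanishes continuously on $T_{2r}$, then
\[
\sup_{B_r^+}\frac{z}{x_n}\le C\Big(r^{-n}\int_{B^+_{3r/2}}(z/r)^{p_0}\Big)^{1/p_0}.
\]
\end{lemma}

In particular, for such $V$ and any measurable $E\subset B_r^+$ of positive measure,
\begin{equation}\label{WH}
\inf_E\frac{V}{x_n}\le C\Big(\frac{r^n}{|E|}\Big)^{1/p_0}\inf_{B_r^+}\frac{V}{x_n}.
\end{equation}
Apply this to admissible functions, first with $E=B_r^+\setminus\Omega$ and then with $E=B_{r/4}^+$. We obtain
\begin{equation}\label{meas}
\gamma(r,e_n)\ge c\Big(\frac{|B_r^+\setminus\Omega|}{r^n}\Big)^{1/p_0},\qquad \gamma(r/4,e_n)\le C\gamma(r,e_n).
\end{equation}

The last lemma is a version of Krylov's boundary estimate \cite{Kr} for two functions. The proof follows the familiar reduction of oscillation.

\begin{lemma}\label{Lpair}
Let $V\in\Sup$ and $z\in\Sub$ in $B_r^+$, with $0\le z\le V$, and let $z$ vanish continuously on $T_r$. Then, with a universal $\alpha>0$,
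\[
\sup_{B^+_{\eta r}}\frac{z}{x_n}\le(1+C\eta^\alpha)\inf_{B^+_{\eta r}}\frac{V}{x_n}\qquad\text{for }0<\eta\le1/2.
\]
\end{lemma}

\begin{proof}
Take $r=1$. Put $a(s)=\sup_{B_s^+}z/x_n$ and $b(s)=\inf_{B_s^+}V/x_n$. Then $a$ is nondecreasing and $b$ is nonincreasing. Since $z\le V$, Lemma~\ref{Lsir} gives $a(1/2)\le Cb(1/2)$.

Let $s\le1/2$ and suppose that $d:=a(s)-b(s)>0$. The functions $a(s)x_n-z$ and $V-b(s)x_n$ are nonnegative and belong to $\Sup$ in $B_s^+$. Their sum is at least $dx_n$. So one of them is at least $dx_n/2$ on a subset of $B_{s/2}^+$ of half its measure. By \eqref{WH}, that function is at least $cdx_n$ in $B^+_{s/2}$. Therefore
\[
(a-b)^+(s/2)\le(1-c)(a-b)^+(s).
\]
This also holds when $d\le0$, by monotonicity. Iterating, we find $a(\eta)-b(\eta)\le C\eta^\alpha b(1/2)\le C\eta^\alpha b(\eta)$.
\end{proof}

\begin{remark}\label{Rliou}
If $w\in\Sub\cap\Sup$ and $|w|\le Lx_n$ in $\R^n_+$, then $w$ is a multiple of $x_n$. To see this, take $z=V=w+Lx_n$ and let $r\to\infty$ with $\eta r$ fixed.
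\end{remark}

\section{Proof of Theorem \ref{T1}}\label{S3}

In the four lemmas of this section $\Omega$ is regular, $U=U_\omega$ and $G(x)=|x|\omega(|x|)$. We begin by turning $U$ into a supersolution that has room to spare at every scale.

\begin{lemma}\label{LW}
We have $U\ge G/4$. There are a function $W\in C(\overline{\Omega_1})\cap C^2(\Omega_1)$ with $U/2\le W\le U$ and $\Mp W\le0$, and a universal $c_1>0$, with the following property. For each $r\le1/4$ there is $W_r\in C(\overline{\Omega_1})\cap C^2(\Omega_1)$ such that
\[
W_r\ge0,\quad \Mp W_r\le0,\quad W_r=W\text{ on }\partial B_{4r},\quad W_r=W-c_1r\omega(r)\text{ on }\partial B_r .
\]
\end{lemma}

\begin{proof}
Define $\psi$ by $\psi(0)=0$ and $\psi'(r)=\int_0^1\omega(tr)\,dt$. It is convex and $C^2$ on $(0,\infty)$, and $\omega/2\le\psi'\le\omega$. Thus $\Psi(x)=\psi(|x|)$ satisfies
\[
G/4\le\Psi\le G,\qquad \Mm\Psi\ge\lambda(n-1)\frac{\psi'(|x|)}{|x|}\ge\frac{\lambda\omega(|x|)}{2|x|}.
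\]
By comparison, $U\ge\Psi$. Put $W=U-\Psi/2$. Then $U/2\le W\le U$, $W\ge G/8$, and $\Mp W\le-\lambda\omega(|x|)/(4|x|)$.

Fix a smooth $\chi$ supported in $\{1/4<|x|<4\}$, with $0\le\chi\le1$ and $\chi=1$ on $\partial B_1$. Let $W_r=W-c_1r\omega(r)\chi(x/r)$. For $r/4<|x|<4r$ we have $G(x)\ge r\omega(r)/16$ and $\omega(|x|)/|x|\ge\omega(r)/(4r)$. So $W_r\ge0$ and $\Mp W_r\le0$ if $c_1$ is small.
\end{proof}

\begin{lemma}\label{Ldom}
If $u$ is a normalized $\omega$-solution in $\Omega_\rho$, then $|u|\le C_uU$ in $\Omega_\rho$ for some constant $C_u$.
\end{lemma}

\begin{proof}
For $\delta>0$, let $t$ be the supremum of $(u-\delta)/W$ over $\overline{\Omega_\rho}\setminus\{0\}$. It suffices to bound $t$ independently of $\delta$, and to do the same for $-u$. Suppose that $t>0$. Since $u<\delta$ near $0$, the supremum is attained at some $x_0\ne0$. Let $r=|x_0|$. If $r\ge\rho/4$, the bound follows from $W\ge G/8$.

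If $r<\rho/4$, take $z$ from Lemma~\ref{Ldata} in $B_{4r}$. On $\overline\Omega\cap\partial B_{4r}$ we have $z-\delta\le tW=tW_r$. On $(\partial\Omega)_{4r}$ we have $z-\delta<0\le tW_r$. Hence $z-\delta\le tW_r$ in $\overline{\Omega_{4r}}$, and
\[
tW(x_0)=u(x_0)-\delta\le tW(x_0)-tc_1r\omega(r)+Cr\omega(r).
\]
Thus $t\le C/c_1$.
\end{proof}

The same room forces solutions with zero data to decay.

\begin{lemma}\label{Ldecay}
Let $h\in C(\overline{\Omega_{r_k}})$ satisfy $h\ge0$ and $\Mp h=0$ in $\Omega_{r_k}$, and $h=0$ on $(\partial\Omega)_{r_k}$. If $W+h\le Mr_j$ in $\Omega_{r_j}$ for $k<j\le m$, then
\[
h\le\exp\Big(-\frac{c_1}{M}\sum_{j=k+1}^m\omega_j\Big)(W+h)\quad\text{in }\Omega_{r_m}.
\]
In particular, if $\sum\omega_j=\infty$ and both $U$ and $h$ are $O(|x|)$, then $h=o(|x|)$.
\end{lemma}

\begin{proof}
Suppose that $h\le t(W+h)$ in $\Omega_{r_{j-1}}$ for some $t>0$. For $j-1=k$ this holds with $t=1$. Then $h\le t(W_{r_j}+h)$ on $\partial\Omega_{r_{j-1}}$, and hence in $\Omega_{r_{j-1}}$. At the points of $\partial\Omega_{r_j}$ on the sphere $\partial B_{r_j}$, this gives
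\[
h\le t(W+h-c_1r_j\omega_j)\le te^{-c_1\omega_j/M}(W+h).
\]
On the rest of $\partial\Omega_{r_j}$ we have $h=0$. So $h\le te^{-c_1\omega_j/M}(W+h)$ in $\Omega_{r_j}$ by comparison, and the lemma follows by induction.
\end{proof}

\begin{remark}\label{Rone}
Lemmas~\ref{LW} and~\ref{Ldecay} do not use $\omega(0+)=0$. They also hold for $\omega\equiv1$.
\end{remark}

\begin{lemma}\label{Lflat}
Suppose that $U$ is differentiable at $0$ and is not $o(|x|)$. Then, after a rotation, $U=ax_n+o(|x|)$ with $a>0$, and $\Omega$ satisfies the interior $C^1$ condition with normal $e_n$.
\end{lemma}

\begin{proof}
The first assertion is clear. On $\partial\Omega$ we have $U=G=o(|x|)$, so $x_n=o(|x|)$ there. Hence, for each $\theta>0$ and all small $r$, the convex set $\{x_n>\theta|x|\}\cap B_r$ misses $\partial\Omega$. For small $\theta$ it meets $\Omega$, because $U$ is not $o(|x|)$. It is then contained in $\Omega$.
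\end{proof}

We next treat flat points in a form that serves both main theorems. Regularity of $\Omega$ is not needed here.

\begin{theorem}\label{Tflat}
Let $\omega$ be Dini, and let $\Omega$ satisfy the interior $C^1$ condition with normal $e_n$. Suppose that for all large $k$ there are $P_k\in C(\overline{\Omega_{r_k}})\cap C^2(\Omega_{r_k})$ and numbers $\sigma_k\to0$ such that
\begin{gather*}
\Mp P_k\le0,\quad P_k\ge-r_k\omega_k,\quad |P_k-x_n|\le r_k\sigma_k\quad\text{in }\Omega_{r_k},\\
|P_{k+1}-P_k|\le r_k\omega_k\quad\text{in }\Omega_{r_{k+1}}.
\end{gather*}
Then all $\omega$-solutions are differentiable at $0$.
\end{theorem}

\begin{proof}
Let $u$ be normalized. We may assume $\sigma_k\ge\omega_k$, so that $x_n\ge-2r_k\sigma_k$ in $\Omega_{r_k}$.

\emph{Step 1: upper bounds for the slope persist.} We claim that if $k$ is large, $t,M\ge0$ and $u\le tP_k+Mr_k$ in $\Omega_{r_k}$, then
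\begin{equation}\label{persist}
u\le Tx_n+o(|x|),\qquad T=(1+t+CM)\exp\Big(C\sum_{j\ge k}\omega_j\Big)-1 .
\end{equation}
Write $r=r_k$ and take $z$ from Lemma~\ref{Ldata}. Since $P_k+r\omega_k\ge0$, the function $w=z-t(P_k+r\omega_k)\in\Sub$ is at most $Mr$ in $\Omega_r$ and is nonpositive on $(\partial\Omega)_r$. By Lemma~\ref{Llip},
\[
w\le CM(x_n+2r\sigma_k)\le CM(P_k+3r\sigma_k)\quad\text{in }\Omega_{r/2}.
\]
Consequently, in $\Omega_{r_{k+1}}$,
\[
u\le(t+CM)P_{k+1}+C\big(M\sigma_k+(1+t)\omega_k\big)r_{k+1}.
\]
For large $k$ we have $C\sigma_j\le1/2$ for all $j\ge k$. Repeating the argument gives $u\le t_jP_j+M_jr_j$ in $\Omega_{r_j}$ for all $j\ge k$. Here $t_k=t$, $M_k=M$ and, with a universal $\bar C$,
\[
t_{j+1}=t_j+\bar CM_j,\qquad M_{j+1}=\tfrac12M_j+\bar C(1+t_j)\omega_j .
\]
The numbers $A_j=1+t_j+2\bar CM_j$ satisfy $A_{j+1}\le(1+2\bar C^2\omega_j)A_j$. So $t_j\le T$ for all $j$. It follows that $\sum M_j<\infty$, and $M_j\to0$. Finally, $u\le Tx_n+(3T\sigma_j+M_j)r_j$ in $\Omega_{r_j}$, which proves \eqref{persist}.

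\emph{Step 2: $u$ is almost linear at each small scale.} Applying Step 1 to $\pm u$ with $t=0$, we get $|u|\le T_0x_n+o(|x|)$ for some $T_0$. Let $u_k(x)=u(r_kx)/r_k$. On any compact subset of $\R^n_+$ and for large $k$, these functions are defined and uniformly bounded. They belong to Pucci classes whose right-hand sides tend to $0$ in $L^n$.

By the interior H\"older estimate and the stability theorem \cite[Theorem 3.8]{CCKS}, every subsequence has a further subsequence that converges locally uniformly in $\R^n_+$ to some $w\in\Sub\cap\Sup$ with $|w|\le T_0x_n$. By Remark~\ref{Rliou}, $w$ is a multiple of $x_n$. Near $\{x_n=0\}$, the bound $|u_k|\le T_0x_n+o(1)$ controls $u_k$. Hence the slopes $a_k=u(r_ke_n)/r_k$ are bounded, and
\begin{equation}\label{almost}
r_k^{-1}\sup_{\Omega_{r_k}}|u-a_kx_n|\to0 .
\end{equation}

\emph{Step 3: the slopes converge.} Let $\underline a=\liminf a_k$ and $\overline a=\limsup a_k$. By \eqref{almost}, $u\le a_k^+P_k+\varepsilon_kr_k$ in $\Omega_{r_k}$ with $\varepsilon_k\to0$. So \eqref{persist} gives $\overline a\le a_k^++o(1)$ as $k\to\infty$. Applying the same reasoning to $-u$, we obtain
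\[
\overline a\le\max(\underline a,0),\qquad \underline a\ge\min(\overline a,0).
\]
If $\underline a\ge0$, the first inequality gives $\overline a=\underline a$. If $\underline a<0$, it gives $\overline a\le0$, and then the second gives $\overline a=\underline a$. Thus $a_k$ converges, and $u$ is differentiable at $0$ by \eqref{almost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
If $U=o(|x|)$, every normalized $\omega$-solution is $o(|x|)$ by Lemma~\ref{Ldom}. If $\omega$ is Dini and $U$ is differentiable but not $o(|x|)$, we apply Lemma~\ref{Lflat} and then Theorem~\ref{Tflat} with $P_k=U/a$. This proves the sufficiency in (a) and (b), and the last assertion. The necessity in (a) holds because $U$ is an $\omega$-solution.

It remains to construct a non-differentiable $\omega$-solution when $\omega$ is not Dini and $U$ is differentiable but not $o(|x|)$. By Lemma~\ref{Lflat}, we may assume that $U=ax_n+o(|x|)$ with $a>0$, and that $te_n\in\Omega$ for small $t>0$.

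Let $H[\varphi]$ denote the solution of $\Mp u=0$ in $\Omega_1$ with boundary values $\varphi$. The map $H$ is monotone and subadditive, and it commutes with the addition of constants. By Lemma~\ref{Ldecay},
\begin{equation}\label{far}
H[\varphi]=o(|x|)\quad\text{if }0\le\varphi\le G\text{ and }\varphi=0\text{ near }0 .
\end{equation}
Let $\zeta_s$ be continuous, with $0\le\zeta_s\le1$, $\zeta_s=1$ in $B_{s/2}$ and $\zeta_s=0$ outside $B_s$. By \eqref{far},
\[
H[G\zeta_s]\ge U-H[G(1-\zeta_s)]=ax_n+o(|x|).
\]

Start from a small $s_1$. Given $s_i$, make the following choices in order.
\begin{enumerate}
\item Choose $t_i<s_i$ with $H[G\zeta_{s_i}](t_ie_n)\ge3at_i/4$.
\item Choose $s_i'<s_i/2$ with $G\le at_i/4$ in $B_{s_i'}$. Put $\varphi_i=G(\zeta_{s_i}-\zeta_{s_i'})$. Then $H[\varphi_i](t_ie_n)\ge at_i/2$.
\item By \eqref{far}, choose $\tau_i<s_i$ with $H[\varphi_1+\dots+\varphi_i](\tau_ie_n)\le a\tau_i/8$.
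\item Choose $s_{i+1}<s_i'/2$ with $G\le a\tau_i/8$ in $B_{s_{i+1}}$.
\end{enumerate}
The $\varphi_i$ have disjoint supports, so $\varphi=\sum_i\varphi_i$ is continuous and $0\le\varphi\le G$. Thus $u=H[\varphi]$ is an $\omega$-solution. It satisfies $u(t_ie_n)\ge at_i/2$ and $u(\tau_ie_n)\le a\tau_i/4$ for all $i$, so it is not differentiable at $0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

Multiplying $\omega$ by a constant changes neither the class of $\omega$-solutions nor conditions (i) and (ii). So we assume in this section that \eqref{ext} holds with $K=1$ for $k\ge k_0\ge1$. We write $\ell_k(x)=\nu_k\cdot x$.

We first show that each scale reduces the slope by its capacity. If the capacities are discarded, the estimate is of the type found in \cite{LZ,TL}.

\begin{lemma}\label{Lup}
Let $u$ be a normalized $\omega$-solution in $\Omega_\rho$, let $m>k\ge k_0$ and let $r_k<\rho$. Then
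\[
\frac{\|u\|_{L^\infty(\Omega_{r_m})}}{r_m}\le Ce^{-E_k}\frac{\|u\|_{L^\infty(\Omega_{r_k})}}{r_k}+C\sum_{j=k+1}^m\omega_je^{-E_j},
\]
where $E_j=\sum_{i=j+1}^m(\gamma_i-C_0\omega_i)$ and $C_0$ is universal.
\end{lemma}

\begin{proof}
We construct $t_j,M_j\ge0$ such that $u\le t_j\ell_j+M_jr_j$ in $\Omega_{r_j}$. Start with $t_k=0$ and $M_k=\|u\|_{L^\infty(\Omega_{r_k})}/r_k$.

Given $t_j$ and $M_j$, put $r=r_j$ and choose coordinates in which $\ell_{j+1}=x_n$. By \eqref{ext},
\[
x_n\ge-2r\omega_j,\qquad u\le t_jx_n+(M_j+t_j\omega_j)r\quad\text{in }\Omega_r .
\]
Take $z$ from Lemma~\ref{Ldata} and apply Lemma~\ref{Llip} to $z-t_j(x_n+2r\omega_j)$. With a universal $\bar C\ge1$, we get
\[
z\le T(x_n+2r\omega_j)\quad\text{in }\Omega_{r/2},\qquad T=t_j+\bar C(M_j+t_j\omega_j).
\]
If $T>0$, the function $v=x_n+2r\omega_j-z/T$ is admissible for $\gamma(r/4,e_n)=\gamma_{j+1}$, because $z=0$ outside $\Omega$. So $v\ge\gamma_{j+1}x_n$ in $B_{r/4}^+$, and
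\[
z\le(1-\gamma_{j+1})Tx_n+2Tr\omega_j\quad\text{in }\Omega_{r/4}.
\]
Where $x_n\le0$, or if $T=0$, this follows directly from the preceding bound. We may therefore take
\[
t_{j+1}=(1-\gamma_{j+1})T,\qquad M_{j+1}=(8T+C)\omega_j .
\]
Let $A_j=t_j+\bar CM_j$. Then $T\le(1+\bar C\omega_j)A_j$. Since $\omega_j\le4\omega_{j+1}$,
\[
A_{j+1}\le e^{-\gamma_{j+1}+C_0\omega_{j+1}}A_j+C\omega_{j+1}.
\]
Iterate this inequality, note that $u\le A_mr_m$ in $\Omega_{r_m}$, and repeat the argument for $-u$.
\end{proof}

The next lemma is the key to the converse. It says that a range of scales with small total capacity cannot destroy the slope.

\begin{lemma}\label{Llow}
There is a universal $\delta_0>0$ with the following property. Let $\Omega$ be regular, let $k\ge k_0$ be an integer, let $k\le m\le\infty$, and suppose that
\[
\sum_{j=k}^m(\gamma_j+\omega_j)\le\delta_0 .
\]
Then there is $h\in C(\overline{\Omega_{r_k}})$, with $h\ge0$ and $\Mp h=0$ in $\Omega_{r_k}$ and $h=0$ on $(\partial\Omega)_{r_k}$, such that
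\[
cr_j\le\sup_{\Omega_{r_j}}h\le Cr_j\qquad\text{for all integers }j\text{ with }k\le j\le m .
\]
\end{lemma}

\begin{proof}
Fix a universal $\eta=4^{-N}$, $N\ge1$, such that $C(2\eta)^\alpha\le1/2$ in Lemma~\ref{Lpair}. The constants below may depend on $\eta$. Put
\[
k_i'=k+Ni,\qquad s_i=\eta^ir_k,\qquad \varepsilon_i=\gamma_{k_i'}+\omega_{k_i'},\qquad L_i=\ell_{k_i'} .
\]
Since $\omega>0$, we can choose $v_i$, admissible for $\gamma_{k_i'}$, such that the infimum of $v_i/L_i$ over $B_{s_i}\cap\{L_i>0\}$ is less than $\varepsilon_i$. By \eqref{WH}, for $s=s_{i+1}$ and for $s=s_{i+2}$,
\begin{equation}\label{point}
v_i(y)\le C\varepsilon_iL_i(y)\quad\text{at some point }y\in B\big(s\nu_{k_i'}/2,\ s/8\big).
\end{equation}

Let $h$ solve $\Mp h=0$ in $\Omega_{r_k}$, with boundary values $(L_0-v_0)^+$ where $L_0\ge0$ and $0$ where $L_0\le0$. These values are continuous and vanish on $(\partial\Omega)_{r_k}$. Extend $h$ by zero, so that $h\in\Sub$ in $B_{r_k}$. By comparison,
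\begin{equation}\label{start}
0\le h\le L_0+r_k\omega_k\ \text{ in }\Omega_{r_k},\qquad h\ge L_0-v_0\ \text{ in }B_{r_k}\cap\{L_0>0\}.
\end{equation}

For each $i$ with $k_i'\le m$ we shall find $t_i\in[1/2,2]$, $\mu_i\in[0,1/4]$ and $y_i\in B_{s_{i+1}}$ such that
\begin{gather}
h\le t_i\big(L_i+s_i\omega_{k_i'}\big)\quad\text{in }\Omega_{s_i/2},\label{Ui}\\
h(y_i)\ge(t_i-\mu_i)L_i(y_i),\qquad L_i(y_i)\ge s_{i+1}/4 .\label{Li}
\end{gather}
For $i=0$, \eqref{start} and \eqref{point} allow us to take $t_0=1$ and $\mu_0=C\varepsilon_0$.

Assume \eqref{Ui} and \eqref{Li} for some $i$. Choose coordinates in which $L_i=x_n$, and write $r=s_i$, $t=t_i$, $v=v_i$ and $\bar\omega=\omega_{k_i'}$. In $B_{r/2}^+$ consider
\[
V=t(x_n+r\bar\omega)-h,\qquad z=\big(t(x_n-v)-h\big)^+ .
\]
Then $V\in\Sup$ and $0\le z\le V$. In $\Omega\cap B_{r/2}^+$, the function $t(x_n-v)-h$ belongs to $\Sub$, because $h$ is a classical solution of $\Mp h=0$ there. It is nonpositive on $B_{r/2}^+\setminus\Omega$ and on $T_{r/2}$. Hence $z\in\Sub$ in all of $B_{r/2}^+$, and $z=0$ on $T_{r/2}$.

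Let $d=\inf_{B^+_{\eta r}}V/x_n$. Evaluating at $y_i$ gives
\begin{equation}\label{dbound}
0\le d\le\mu_i+8\bar\omega/\eta .
\end{equation}
In particular $d\le1/2\le t$ if $\delta_0$ is small. Lemma~\ref{Lpair} gives $z\le\frac32dx_n$ in $B_{\eta r}^+$. Together with $V\ge dx_n$, this reads
\begin{equation}\label{sandwich}
\big(t-\tfrac32d\big)x_n-tv\le h\le(t-d)x_n+tr\bar\omega\quad\text{in }B_{\eta r}^+ .
\end{equation}
The upper bound also holds in $\Omega_{\eta r}\cap\{x_n\le0\}$, by \eqref{Ui}.

By \eqref{ext}, $|L_{i+1}(x)-x_n|\le N\bar\omega|x|$. Thus the function
\[
h-(t-d)\big(L_{i+1}+s_{i+1}\omega_{k_{i+1}'}\big)
\]
is at most $C\bar\omega s_{i+1}$ in $\Omega_{s_{i+1}}$. It is nonpositive on $(\partial\Omega)_{s_{i+1}}$, again by \eqref{ext}. Lemma~\ref{Llip} yields \eqref{Ui} for $i+1$, with
\[
t_{i+1}=t-d+C\bar\omega .
\]

Let $y=y_{i+1}$ be the point given by \eqref{point} for $s=s_{i+2}$. Then $y_n\ge3s/8$ and $|L_{i+1}(y)-y_n|\le N\bar\omega s$. So $L_{i+1}(y)\ge s/4$ if $\delta_0$ is small. The lower bound in \eqref{sandwich} gives
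\[
h(y)\ge\big(t-\tfrac32d-C\varepsilon_i\big)y_n\ge\big(t-\tfrac32d-C'\varepsilon_i\big)L_{i+1}(y),
\]
with $C'$ universal. Hence \eqref{Li} holds for $i+1$ with $\mu_{i+1}=d/2+C\varepsilon_i$. By \eqref{dbound},
\[
\mu_{i+1}\le\tfrac12\mu_i+C\varepsilon_i,\qquad |t_{i+1}-t_i|\le\mu_i+C\varepsilon_i .
\]
Summing these inequalities over the steps made so far gives $\sum\mu_i\le C\delta_0$ and $|t_{i+1}-1|\le C\delta_0$. For small $\delta_0$ we therefore have $t_{i+1}\in[1/2,2]$ and $\mu_{i+1}\le1/4$, and the induction continues.

The upper bound in the lemma follows from \eqref{start} and \eqref{Ui}. For the lower bound, choose $i$ with $k_i'\le j<k_{i+1}'$. Then $y_i\in B_{r_j}$ and $h(y_i)\ge s_{i+1}/16\ge\eta r_j/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
\emph{Sufficiency of (i).} Since $\omega$ is Dini, the $\nu_k$ converge, say to $e_n$. Then $x_n\ge-o(|x|)$ in $\Omega$, so the normal in the interior $C^1$ condition is $e_n$. Apply Theorem~\ref{Tflat} with $P_k=\ell_k$.

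\emph{Sufficiency of (ii).} Let $u$ be normalized, and let $\varepsilon>0$ satisfy $C_0\varepsilon\le1/2$. Choose $k$ so large that Lemma~\ref{Lup} applies and
\[
\sum_{i=j}^m\omega_i\le\varepsilon\Big(1+\sum_{i=j}^m\gamma_i\Big)\qquad\text{whenever }m\ge j\ge k .
\]
Put $\Gamma_j=\sum_{i=j+1}^m\gamma_i$. Then $E_j\ge(\Gamma_j-1)/2$. Since $\sum\gamma_i=\infty$, the first term in Lemma~\ref{Lup} tends to $0$ as $m\to\infty$.

For an integer $p\ge0$, the indices $j\in(k,m]$ with $\Gamma_j<p+1$ form an interval ending at $m$. The sum of the $\gamma_j$ over this interval is at most $p+2$, so the sum of the $\omega_j$ is at most $\varepsilon(p+3)$. Hence
\[
\sum_{j=k+1}^m\omega_je^{-E_j}\le C\varepsilon\sum_{p\ge0}(p+3)e^{-p/2}\le C\varepsilon .
\]
As $\varepsilon$ is arbitrary, $u=o(|x|)$.

\emph{Necessity.} Suppose that $\Omega$ is regular and all $\omega$-solutions are differentiable at $0$. Let $U=U_\omega$. If $U$ is not $o(|x|)$, then $\omega$ is Dini by Theorem~\ref{T1}(b), and (i) holds by Lemma~\ref{Lflat}. Assume now that $U=o(|x|)$. We prove (ii).

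Let $k$ be large and put $M=\sup\{U(x)/|x|:x\in\Omega,\ |x|\le r_k\}$. Then $M\to0$ as $k\to\infty$. Since $\Omega$ is connected, it meets every small sphere centered at $0$. So the bound $U\ge G/4$ gives
\begin{equation}\label{single}
\omega_j\le4M\qquad(j\ge k).
\end{equation}

Suppose that $k\le a<b$ and $\sum_{j=a}^b(\gamma_j+\omega_j)\le\delta_0$. Take $h$ from Lemma~\ref{Llow} for the range $[a,b]$. Then $W+Mh\le CMr_j$ in $\Omega_{r_j}$ for $a\le j\le b$. Lemma~\ref{Ldecay}, applied to $Mh$, gives
\[
cMr_b\le\sup_{\Omega_{r_b}}Mh\le CMr_b\exp\Big(-\frac{c}{M}\sum_{j=a+1}^b\omega_j\Big).
\]
Therefore
\begin{equation}\label{block}
\sum_{j=a+1}^b\omega_j\le CM .
\end{equation}

Given $m\ge k$, let $S=\sum_{j=k}^m\omega_j$ and $\Gamma=\sum_{j=k}^m\gamma_j$. Divide $\{k,\dots,m\}$ into consecutive blocks, closing a block as soon as the sum of $\gamma_j+\omega_j$ over it exceeds $\delta_0$. There are at most $1+(\Gamma+S)/\delta_0$ blocks. In each block, use \eqref{single} for the first and last indices and \eqref{block} for the others. This gives
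\[
S\le CM(1+\Gamma+S).
\]
For large $k$ we have $CM\le1/2$, and so $S\le2CM(1+\Gamma)$. This is the second condition in (ii).

Finally, suppose that $\sum\gamma_j<\infty$. By what was just proved, $\sum\omega_j<\infty$ as well. So Lemma~\ref{Llow} applies with $m=\infty$ and $k$ large. It gives a normalized $\omega$-solution $h$ that is not $o(|x|)$. This contradicts Lemma~\ref{Ldom}, and hence $\sum\gamma_j=\infty$.
\end{proof}

\section{Proofs of the corollaries and two examples}\label{S5}

\begin{proof}[Proof of Corollary~\ref{C1}]
For a Dini modulus, the second condition in (ii) holds automatically. For the sufficiency, apply Theorem~\ref{T2} with a Dini modulus that dominates those of $f$, $g$ and $\Omega$. For the necessity, apply it with the modulus of $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
Let $U_*$ be the solution in (b). Suppose that (b) fails. Then there are points $y_j\to0$ with $U_*(y_j)\ge j^2|y_j|$. Choose a modulus with $\omega(|y_j|)\ge1/j$ for all $j$. We have $|x|\omega(|x|)\ge(|x|-|y_j|)/j$, and hence $U_\omega(y_j)\ge(j^2-1)|y_j|/j$. So $U_\omega$ is not differentiable at $0$, and (a) fails.

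Suppose that (b) holds, and let $\omega$ be any modulus. For $0<\rho<1$,
\[
U_\omega\le\omega(\rho)U_*+H[\varphi],\qquad \varphi=|x|\big(\omega(|x|)-\omega(\rho)\big)^+ .
\]
Here $\varphi=0$ in $B_\rho$ and $0\le H[\varphi]\le\omega(1)U_*$. By Lemma~\ref{Ldecay} and Remark~\ref{Rone}, $H[\varphi]=o(|x|)$. Letting $\rho\to0$ shows that $U_\omega=o(|x|)$, and (a) follows from Theorem~\ref{T1}.

Now assume the exterior $C^1$ condition and take $\nu_k=e_n$. If (c) holds, then (ii) holds for every modulus, which gives (a). If (c) fails, \eqref{meas} provides $k_i\to\infty$ with $\sum_{j=k_i}^{k_i+i}\gamma_j\le1$. Choose a modulus that dominates the exterior one and satisfies $\omega_{k_i+i}\ge1/i$. Then $\sum_{j=k_i}^{k_i+i}\omega_j\ge1$. So both (i) and (ii) fail, and (a) fails by Theorem~\ref{T2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C3}]
We may assume that $\nu_k\to e_n$. By Theorem~\ref{T2}, it suffices to show that $\sum\gamma_k=\infty$ when the interior $C^1$ condition fails. In that case there are $\theta\in(0,1)$ and nonzero points $y\notin\Omega$, arbitrarily close to $0$, with $y_n\ge\theta|y|$.

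For such a point, choose $k$ with $r_k/4<2|y|\le r_k$. If $|y|$ is small, the ball $B(y,\theta|y|/2)$ lies in $B_{r_k}\cap\{\nu_k\cdot x>0\}$. The concentric ball of half the radius either misses $\Omega$ or contains a point of $\partial\Omega$. In both cases, $|B(y,\theta|y|/2)\setminus\Omega|$ is at least a fixed multiple of $r_k^n$. By \eqref{meas}, $\gamma_k$ does not tend to $0$.
\end{proof}

\begin{example}\label{E1}
Suppose that $\beta=(n-1)\Lambda/\lambda-1$ is positive. Let $p_k=r_ke_n/2$, $0<\rho_k\le1/16$ and
\[
\Omega=B_2^+\setminus\bigcup_{k\ge1}\overline{B(p_k,\rho_kr_k)} .
\]
Then all solutions with Dini data are differentiable at $0$ if and only if $\sum_k\rho_k^\beta=\infty$. For instance, if $n=3$ and $\rho_k=1/(16k)$, this holds when $\lambda=\Lambda$ and fails whenever $\lambda<\Lambda$.

The domain has an exterior ball at each boundary point and does not satisfy the interior $C^1$ condition at $0$. By Corollary~\ref{C1}, it suffices to prove
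\[
c\rho_k^\beta\le\gamma(r_k,e_n)\le C\sum_{j\ge k}4^{k-j}\rho_j^\beta .
\]
Let $\Phi_j=(|x-p_j|/r_j)^{-\beta}$, so that $\Mm\Phi_j=0$ away from $p_j$.

Let $v$ be admissible at the scale $r_k$. Then $v\ge r_k/4$ on the $k$th hole. Comparison with $\frac14r_k\rho_k^\beta(\Phi_k-4^\beta)$ in $B(p_k,r_k/4)$ minus the hole gives $v\ge c\rho_k^\beta r_k$ in $B(p_k,r_k/8)$. The lower bound now follows from \eqref{WH}.

For the upper bound, take a smooth cutoff $\zeta$ that is supported in $B_{1/4}$ and equals $1$ in $B_{1/8}$. Put
\[
\phi_j=r_j\rho_j^\beta\,\Phi_j\,\zeta\big((x-p_j)/r_j\big),\qquad q_j=r_j\big(1-e^{-x_n/r_j}\big).
\]
The $\phi_j$ have disjoint supports, $\phi_j\ge x_n$ on the $j$th hole, and $\Mm\phi_j\le C\rho_j^\beta/r_j$ away from $p_j$. Also $\Mp q_j\le0$ everywhere, and $\Mp q_j\le-c/r_j$ on the support of $\phi_j$. Hence, for a large universal $C$,
\[
v=\min\Big(x_n,\ \sum_{j\ge k}\big(\phi_j+C\rho_j^\beta q_j\big)\Big)
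\]
is admissible at the scale $r_k$. At the point $7r_ke_n/8$ it is at most $C\sum_{j\ge k}\rho_j^\beta r_j$, which gives the upper bound.
\end{example}

\begin{example}\label{E2}
Let $n=2$ and $\lambda=\Lambda$. We use a conformal map of the kind familiar from Warschawski's work \cite{Wa}. Write $z=re^{i\theta}$, $s=\log(1/r)$ and $L=\log(1/z)=s-i\theta$. For $0\le p<1$, put
\[
F(z)=zL^p\exp(L^{-1}\sin L).
\]
For bounded $\theta$ and small $r$,
\[
|F|=rs^p(1+o(1)),\qquad \arg F=\theta-\frac{p\theta+\cos s\,\sinh\theta}{s}+O(s^{-2}),
\]
and $\partial_\theta\arg F=1+O(1/s)$. So $P=\operatorname{Im}F$ is positive and harmonic in a domain $\Omega=\{0<r<\bar r,\ 0<\theta<\theta_p(r)\}$ and vanishes on its two sides, where
\[
\theta_p(r)=\pi+\frac{p\pi+\sinh\pi\,\cos s}{s}+O(s^{-2}).
\]
For every such $p$, the opening oscillates around $\pi$ with amplitude comparable to $1/s$. Thus \eqref{ext} fails for every Dini modulus.

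If $p=0$, then $P=x_2+o(|x|)$. Theorem~\ref{Tflat} with $P_k=P$ shows that all solutions with Dini data are differentiable at $0$. If $p>0$, however small, then $P$ itself is not Lipschitz at $0$. Without \eqref{ext}, therefore, the answer is not determined by the orders of magnitude of the inward and outward deviations of the boundary.
\end{example}

\end{document}
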